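\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{Optimal Multitasking in Dense, Deep and Irregular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network multitasks well if every set of disjoint tasks has a large subset that is free of interference. For a bipartite graph, this means that every matching contains a large induced matching. We show that even nearly complete networks can multitask about as well as a counting argument allows. Our main result is a bipartite graph, with $n$ vertices on each side and minimum degree $(1-o(1))n$, in which \emph{every} set $F$ of edges splits into $n^{o(1)}(\sqrt{|F|}+\Delta(F))$ induced matchings. This is optimal up to the factor $n^{o(1)}$. The case where $F$ is the whole edge set is a theorem of Alon, Moitra and Sudakov.

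The same method gives the optimal multitasking capacity of $d$-regular networks up to a factor $d^{o(1)}$, for every fixed depth and every number of tasks, from sparse networks to nearly complete ones. It follows that each additional layer makes interference polynomially worse, which answers a question of Alon et al. For irregular graphs of average degree $d\ge(\log\log n)^{\omega(1)}$ we find a phase transition: the optimal capacity is $d^{-1/4+o(1)}$ for $d\le\log^2n$, and $d^{o(1)}\sqrt{(\log n)/d}$ for larger $d$.
\end{abstract}

\tableofcontents

\section{Introduction}

A neural architecture that shares its units among many tasks is economical, but the sharing makes it hard to perform several tasks at once. Feng, Schwemmer, Gershman and Cohen~\cite{FSGC} proposed this tension as an explanation of the limits of human multitasking. In the graph model of it, tasks are the edges of a bipartite graph, and a set of tasks can run concurrently if it is an induced matching. The same condition governs communication over shared channels~\cite{BLM}.

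Alon, Cohen, Dey, Griffiths, Musslick, \"Ozcimder, Reichman, Shinkar and Wagner~\cite{A16} introduced a worst-case measure for this model, and extended it to deeper architectures. A \emph{network} of depth $r$ and width $n$ has layers $V_1,\dots,V_r$ of size $n$, with edges only between consecutive layers. It is \emph{$d$-regular} if every two consecutive layers span a $d$-regular bipartite graph. A \emph{task} is a path $v_1\dots v_r$ with $v_i\in V_i$, and a \emph{task set} is a family of vertex-disjoint tasks. A task set is \emph{induced} if no edge joins two of its paths. For $r=2$ these notions are matchings and induced matchings.

\begin{definition}[\cite{A16}]
Let $\alpha_G(k)$ be the largest $\alpha\le1$ such that every task set of size $k$ in $G$ has an induced subset of size at least $\alpha k$. The \emph{multitasking capacity} of $G$ is $\alpha(G)=\min_k\alpha_G(k)$.
\end{definition}

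The basic problem is to find how the best possible capacity depends on the degree, the depth and the number of tasks. It is shown in~\cite{A16} that $d$-regular networks of fixed depth $r$ have capacity $O(d^{-(1-1/r)})$, and that bipartite graphs of average degree $d$ have capacity $O(((\log n)/d)^{1/3})$. The regular constructions there have capacity $\Omega((\log d)/d)$. Better constructions are given for restricted task sets, namely perfect matchings~\cite{A16} and matchings much smaller than $n/d$~\cite{A16,A20}. The gap is largest for the dense networks considered in~\cite{FSGC}. In that case the lower bound guarantees about $\log n$ concurrent tasks out of $n$, while the upper bound allows $\sqrt n$.

Dense graphs can have a great many large induced matchings. Ruzsa and Szemer\'edi~\cite{RS} found the first examples of density $n^{-o(1)}$. Alon, Moitra and Sudakov~\cite{AMS}, building on work of Fox and Loh~\cite{FL}, constructed graphs of density $1-o(1)$ whose edges split into $n^{1+o(1)}$ induced matchings. Such a decomposition does not help with a prescribed matching, which may take just one edge from each part. We show how to turn it into a graph that handles every set of edges.

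\subsection{Our results}

\paragraph{Nearly complete graphs:}
For a set $F$ of edges, let $\Delta(F)$ be the largest number of edges of $F$ at one vertex.

\begin{theorem}\label{thm:dense}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all sufficiently large $n$. There is a bipartite graph $G$, with $n$ vertices on each side and minimum degree at least $n-n^{1-\delta}$, such that every $F\subseteq E(G)$ can be partitioned into at most
\[
n^{\eps}\bigl(\sqrt{|F|}+\Delta(F)\bigr)
\]
induced matchings of $G$.
\end{theorem}

In particular, every matching of size $k$ contains an induced matching of size at least $\sqrt k/(2n^\eps)$. Taking $F=E(G)$ recovers the bipartite form of the theorem of~\cite{AMS}. The term $\Delta(F)$ is clearly necessary, and Proposition~\ref{prop:sqrt} shows that $\sqrt{|F|}$ is necessary as well. The factor $n^\eps$ cannot be replaced by a constant, because a union of $O(n)$ induced matchings has $o(n^2)$ edges~\cite{RS}.

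The theorem also applies to the shared multichannels of Birk, Linial and Meshulam~\cite{BLM}. The protocols of~\cite{BLM,AMS} are designed for all-to-all traffic. Corollary~\ref{cor:channels} gives one fixed wiring, with a constant number of receivers per station, that serves every traffic pattern. It delivers any permutation in $O(n^{1/2+\eps})$ rounds.

\paragraph{The $d$-regular case:}
Here we determine the whole tradeoff up to a factor $d^{o(1)}$. A single network is nearly optimal for all sizes of task sets.

\begin{theorem}\label{thm:regular}
Fix $r\ge2$.
\begin{enumerate}
\item Every $d$-regular network $G$ of depth $r$ and width $n$ satisfies
\[
\alpha_G(k)\le C_r\min\Bigl\{1,\frac n{kd}\Bigr\}^{1-1/r}\qquad\text{for all }1\le k\le n,
\]
where $C_r$ depends only on $r$.
\item For every $\eps>0$ there are $\delta>0$ and $d_0$ such that, whenever $d_0\le d\le n-n^{1-\delta}$, some $d$-regular network $G$ of depth $r$ and width $n$ satisfies
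\[
\alpha_G(k)\ge d^{-\eps}\min\Bigl\{1,\frac n{kd}\Bigr\}^{1-1/r}\qquad\text{for all }1\le k\le n.
\]
\end{enumerate}
\end{theorem}

The main content is the second part. The first extends the upper bounds of~\cite{A16} to all $k$ and $r$. That paper asks whether interference becomes worse when the depth grows from $r$ to $r+1$, for $r>2$. By Theorem~\ref{thm:regular} it does: the optimal values of both $\alpha(G)$ and $\alpha_G(n)$ fall by a factor $d^{1/(r(r+1))+o(1)}$.

\paragraph{The irregular case:}
Let $\alpha^*(n,d)$ be the largest capacity of a bipartite graph with $n$ vertices on each side and average degree at least $d$. Constant capacity is possible with $d=\Theta(\log\log n)$~\cite{A16}. It is impossible for $d=\omega(\log\log n)$, since Janzer and Sudakov~\cite{JS} proved that such graphs contain regular subgraphs of unbounded degree. We determine the rate of decay.

\begin{theorem}\label{thm:irregular}
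There is an absolute constant $C$ with the following property. For every $\eps>0$ there are $\delta>0$ and $d_0$ such that, whenever $d_0\le d\le n-n^{1-\delta}$,
\[
d^{-\eps}\min\Bigl\{\Bigl(\frac1d\Bigr)^{1/4},\Bigl(\frac{\log n}d\Bigr)^{1/2}\Bigr\}
\le\alpha^*(n,d)\le
C\min\Bigl\{\Bigl(\frac{\log\log n}d\Bigr)^{1/4},\Bigl(\frac{\log n}d\Bigr)^{1/2}\Bigr\}.
\]
\end{theorem}

The bounds agree up to a factor $d^{o(1)}$ when $d\ge(\log\log n)^{\omega(1)}$, and the behavior changes at $d=\log^2n$. Below that point, irregular networks beat all regular ones by a factor of at least $d^{1/4-o(1)}$. Our contribution is the lower bound. The upper bound follows quickly from~\cite{A16} and the work of Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM}.

\paragraph{The main idea:}
Take the graph of~\cite{AMS} on about $\sqrt k$ vertices per side, and blow it up to $n$ vertices per side. A \emph{random} matching of size $k$ puts about one edge over each edge of the small graph, so it inherits a partition into $k^{1/2+o(1)}$ induced matchings. A worst-case matching may instead be concentrated over a few edges. We therefore intersect polylogarithmically many blow-ups, taken along different vertex partitions. The intersection is still nearly complete, and a matching in it that is induced in any one blow-up is induced in the intersection. We choose the partitions so that no matching is concentrated in all of them.

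\section{Preliminaries}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. In a bipartite graph, a vertex \emph{misses} its non-neighbors on the other side, and $e(X,Y)$ is the number of edges between $X$ and $Y$. If a matching in a subgraph $H\subseteq G$ is induced in $G$, then it is induced in $H$.

By Tur\'an's theorem, a graph with $y$ vertices and average degree $\bar d$ has an independent set of size at least $y/(\bar d+1)$. If $X$ is a sum of independent $\{0,1\}$-valued variables with mean $\mu$, the Chernoff bounds give
\[
\Pr[X<\mu/2]\le e^{-\mu/8},\qquad \Pr[X>2\mu]\le e^{-\mu/3},\qquad \Pr[X\ge T]\le2^{-T}\ \text{ for }T\ge6\mu .
\]
The next two results are used only for upper bounds.

\begin{theorem}[{\cite[Sections 3.1 and 3.2]{A16}}]\label{thm:old}
Every $d$-regular network $G$ of depth $r$ and width $n$ has $\alpha_G(n)=O_r(d^{-(1-1/r)})$.
\end{theorem}

\begin{theorem}[\cite{CJMM}]\label{thm:cjmm}
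There is a constant $C$ such that, for integers $3\le\rho\le N/2$, every $N$-vertex graph of average degree at least $C\min\{\rho^2\log\log N,\ \rho\log(N/\rho)\}$ has a $\rho$-regular subgraph.
\end{theorem}

We also need to thin a nearly complete graph to a locally sparse regular one. The following lemma is proved by standard arguments in Appendix~\ref{app}.

\begin{lemma}\label{lem:thin}
Let $d$ be sufficiently large. Let $\Gamma$ be a bipartite graph with $n$ vertices on each side in which every vertex misses at most $t$ vertices, where $t\le n/8$ is an integer and $d\le n-2t$. Then $\Gamma$ has a $d$-regular spanning subgraph in which $e(X,Y)\le\lceil3\log d\rceil\,|X|$ whenever $X$ and $Y$ lie on opposite sides and $|X|=|Y|\le2n/d$.
\end{lemma}

\section{Upper bounds on the multitasking capacity}

\subsection{The regular and the dense cases}

Both bounds below use the counting idea of~\cite{A16}: an induced task set is determined by its vertices.

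\begin{proof}[Proof of Theorem~\ref{thm:regular}, part 1]
If $k>n/(2r)$, take any $k$ tasks from the task set of size $n$ given by Theorem~\ref{thm:old}. This shows that $\alpha_G(k)\le2r\,\alpha_G(n)$, which suffices.

Let $k\le n/(2r)$. There are $nd^{r-1}$ tasks, and each vertex lies in $d^{r-1}$ of them. Choose $k$ tasks in turn, each uniformly among those disjoint from the earlier ones. At least half of all tasks are available at every step. Hence any $t$ given tasks are all chosen with probability at most $(2k/(nd^{r-1}))^t$. The expected number of induced subsets of size $t$ is therefore at most
\[
\binom nt^r\Bigl(\frac{2k}{nd^{r-1}}\Bigr)^t\le\Bigl(\frac{2e^rk(n/d)^{r-1}}{t^r}\Bigr)^t .
\]
This is less than $1$ for $t=\lceil2e\,k^{1/r}(n/d)^{1-1/r}\rceil$. Thus $\alpha_G(k)\le(t-1)/k\le2e\,(n/(kd))^{1-1/r}$.
\end{proof}

\begin{proposition}\label{prop:sqrt}
Let $G$ be a bipartite graph with $n$ vertices on each side and at least $n^2/2$ edges, and let $1\le k\le|E(G)|$. Then most sets of $k$ edges cannot be partitioned into fewer than $\sqrt k/8$ induced matchings of $G$.
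\end{proposition}

\begin{proof}
Let $t=\lceil8\sqrt k\rceil$. A uniformly random set of $k$ edges contains an induced matching of size $t$ with probability at most $\binom nt^2(2k/n^2)^t\le(2e^2k/t^2)^t\le4^{-t}$.
\end{proof}

\subsection{The irregular case}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:irregular}]
Let $G$ have average degree at least $d$, and put
\[
\rho=\bigl\lfloor c\max\{\sqrt{d/\log\log n},\ d/\log n\}\bigr\rfloor
\]
for a small absolute constant $c$. If $\rho<3$, the bound holds for large $C$ because $\alpha(G)\le1$. Otherwise $G$ has a $\rho$-regular subgraph $H$ by Theorem~\ref{thm:cjmm}. Theorem~\ref{thm:old} then gives $\alpha(G)\le\alpha(H)=O(\rho^{-1/2})$.
\end{proof}

\section{Constructions of optimal multitaskers}

\subsection{Two building blocks}

The first block is the geometric construction of Alon, Moitra and Sudakov~\cite{AMS}. We need a bound on its minimum degree, so we prove a suitable variant.

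\begin{lemma}\label{lem:template}
For every $\eps>0$ there is $\delta_0>0$ such that, for all sufficiently large $m$, there is a bipartite graph $R_m$ on two copies of $[m]$ with the following properties. Every vertex misses at most $m^{1-\delta_0}$ vertices, and the edges can be colored with at most $m^{1+\eps}$ colors so that each color class is an induced matching.
\end{lemma}

\begin{proof}
Fix an integer $q$ with $q^{\eps/2}\ge10$. Let $D=\lceil\log_qm\rceil$ and $Q=\{-(q-1),-(q-3),\dots,q-1\}$, so that $m\le|Q^D|\le qm$. Take two copies of $Q^D$, and join $a$ to $b$ if $|\langle a,b\rangle|\le D$. For fixed $a$ and uniform $b$, the inner product is a sum of $D$ independent variables with mean zero and absolute value at most $q^2$. By Hoeffding's inequality, every vertex misses at most $2e^{-D/(2q^4)}qm$ vertices. This is at most $m^{1-\delta_0}$ for $\delta_0=1/(4q^4\ln q)$ and large $m$.

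Group the edges $ab$ according to the pair $(a+b,\|a\|^2)$. There are at most $(2q)^DDq^2$ groups, and each is a matching. If $ab$ and $a'b'$ lie in one group, then $b'=a+b-a'$ and $\|a\|=\|a'\|$, so
\[
\langle a,b'\rangle=\langle a,b\rangle+\tfrac12\|a-a'\|^2 .
\]
Hence, if $ab'$ is an edge, the integer vector $(a-a')/2$ has squared length at most $D$. By symmetry, the same holds if $a'b$ is an edge. The number of such vectors is at most $\sum_{x\in\mathbb Z^D}2^{D-\|x\|^2}<5^D$. So each group splits greedily into at most $5^D$ induced matchings. In total we use at most $Dq^2(10q)^D\le Dq^2(qm)^{1+\eps/2}\le m^{1+\eps}$ colors. Finally, keep any $m$ vertices on each side.
\end{proof}

The second block is a short list of hash functions that balances every load. It is a form of the standard probabilistic construction of samplers and extractors (see~\cite{Z}). We call the sets $h^{-1}(i)$ the \emph{cells} of a map $h$.

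\begin{lemma}\label{lem:hash}
There is an absolute constant $L$ with the following property. For integers $1\le m,s\le n$ there is a list $\HH$ of $J=\lceil\log(3n/s)\rceil$ maps $h:[n]\to[m]$, with all cells of size at most $2n/m$, such that the following holds.

Let $\Omega$ be a set of at most $W$ items, each placed at a vertex of $[n]$, with at most $\lambda$ items at any vertex. Call an item \emph{crowded} under $h$ if its cell holds more than $L(W/m+s\lambda)$ items. Then the average over $h\in\HH$ of the number of crowded items is at most $|\Omega|/10$.
\end{lemma}

\begin{proof}
Let $L=2^{86}$. Obtain $h_1,\dots,h_J$ by reducing independent uniform permutations of $[n]$ modulo $m$. The cells have size at most $\lceil n/m\rceil\le2n/m$. We claim that the following holds with positive probability.
\begin{quote}
$(*)$ For every integer $1\le y\le m/L$ and all $Y_1,\dots,Y_J\subseteq[m]$ of size at most $y$, fewer than $40sy$ vertices $v$ satisfy $h_j(v)\in Y_j$ for at least $J/20$ indices $j$.
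\end{quote}
If $(*)$ fails for $y$, then there are sets $Y_j$ of size exactly $y$, a set $X$ of $40sy$ vertices, and $2syJ$ pairs $(v,j)\in X\times[J]$ with $h_j(v)\in Y_j$. There are at most $(em/y)^{syJ}$ choices for the sets $Y_j$, at most $(en/s)^{40sy}\le2^{40syJ}$ for $X$, and at most $2^{40syJ}$ for the pairs. Each choice succeeds with probability at most $(2y/m)^{2syJ}$. So $(*)$ fails for $y$ with probability at most
\[
\bigl(2^{80}\cdot4ey/m\bigr)^{syJ}\le4^{-y}.
\]
Summing over $y$ proves the claim. Fix maps satisfying $(*)$.

Decreasing $W$ can only add crowded items, so assume $W=|\Omega|>0$. Let $Y_j$ index the cells of $h_j$ that hold more than $L(W/m+s\lambda)$ items. Then $|Y_j|\le y:=\lfloor\min\{m,W/(s\lambda)\}/L\rfloor$. If $y=0$, no item is crowded. Otherwise the exceptional vertices in $(*)$ carry at most $40sy\lambda\le W/20$ items. Every other item is crowded under at most $J/20$ of the maps.
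\end{proof}

\subsection{Nearly complete multitaskers}

Fix $0<\eps<1/10$. Let $N$ be sufficiently large, let $n\ge N$, and put $s=\lceil n/N\rceil$. A \emph{scale} is a power of two $m$ with $N^\eps\le m\le N$. For each scale, fix a colored graph $R_m$ from Lemma~\ref{lem:template} and a list $\HH_m$ from Lemma~\ref{lem:hash} with parameters $n,m,s$. Define the bipartite graph $\Gamma=\Gamma(n,N)$ on two copies of $[n]$ by
\[
ab\in E(\Gamma)\iff(h(a),h'(b))\in E(R_m)\ \text{ for every scale $m$ and all }h,h'\in\HH_m .
\]

\begin{lemma}\label{lem:host}
There is $\delta=\delta(\eps)\in(0,1)$ such that $\Gamma$ has the following properties.
\begin{enumerate}
\item Every vertex misses at most $nN^{-\delta}$ vertices.
\item Let $m$ be a scale and let $h,h'\in\HH_m$. Let $ab$ and $a'b'$ be edges of $\Gamma$ whose images $(h(a),h'(b))$ and $(h(a'),h'(b'))$ are distinct and have the same color in $R_m$. Then $ab$ and $a'b'$ are disjoint, and no edge of $\Gamma$ joins them.
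\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(\log^3N)$ triples $(m,h,h')$. Each of them excludes at most $m^{1-\delta_0}\cdot2n/m\le2nN^{-\eps\delta_0}$ neighbors of a given vertex. This gives the first property with $\delta=\eps\delta_0/2$. For the second, the two images form an induced matching in $R_m$. A common vertex or a joining edge in $\Gamma$ would be mapped to a common vertex or a joining edge in $R_m$.
\end{proof}

The definition of $\Gamma$ uses all pairs $h,h'$. This allows us to choose the two maps one after the other.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $G=\Gamma(n,n)$, so that $s=1$. Its minimum degree is as required by Lemma~\ref{lem:host}. Let $F\subseteq E(G)$ be nonempty, and put $x=\max\{\sqrt{|F|},\Delta(F)\}\le n$. Let $m$ be the largest power of two not exceeding $\max\{x,2n^\eps\}$. Then $m$ is a scale, and
\[
|F|\le4m^2,\qquad\Delta(F)\le2m,\qquad m\le2n^\eps x .
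\]
We claim that at least half of the edges of any $F'\subseteq F$ can be partitioned into at most $9L^2m^{1+\eps}$ induced matchings.

Place each edge $ab\in F'$ at its left endpoint $a$. Apply Lemma~\ref{lem:hash} to all of $F'$, with $W=4m^2$ and $\lambda=2m$. Apply it also, for each right vertex $b$, to the edges of $F'$ at $b$, with $W=2m$ and $\lambda=1$. By averaging, there is one $h\in\HH_m$ under which at most $|F'|/5$ edges are crowded in either sense. Discard those edges, and divide the rest into classes according to $h(a)$. Each class has at most $6Lm$ edges, and at most $3L$ of them meet any given right vertex.

Now place each remaining edge at its right endpoint. Apply Lemma~\ref{lem:hash} to each class, with $W=6Lm$ and $\lambda=3L$. Summing over the classes, we find one $h'\in\HH_m$ under which at most $|F'|/10$ edges are crowded within their class. Discard these too.

At least $0.7|F'|$ edges remain, and at most $9L^2$ of them have any given image $(h(a),h'(b))$. Number the edges with each image by distinct elements of $[9L^2]$. By Lemma~\ref{lem:host}, the edges that have a given number, and whose images have a given color, form an induced matching. This proves the claim.

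Applying the claim at most $2\log n+1$ times exhausts $F$. The number of induced matchings used is $O(m^{1+\eps}\log n)$, which is at most $n^{3\eps}x$ for large $n$. Replacing $\eps$ by $\eps/3$ completes the proof.
\end{proof}

In the multichannel model of~\cite{BLM,AMS}, a wiring with $C$ receivers per station is a partition of $K_{n,n}$ into $C$ subgraphs. One round can deliver any induced matching of one of these subgraphs.

\begin{corollary}\label{cor:channels}
For every $\eps>0$ there is $C$ such that, for large $n$, the edges of $K_{n,n}$ can be partitioned into graphs $G_1,\dots,G_C$ with the following property. Every $F\subseteq E(K_{n,n})$ splits into at most $Cn^\eps(\sqrt{|F|}+\Delta(F))$ sets, each of which is an induced matching of some $G_i$.
\end{corollary}

\begin{proof}
Take $C=\lceil3/\delta\rceil$ independent random relabelings of the graph in Theorem~\ref{thm:dense}. A given pair is an edge of none of them with probability at most $n^{-3}$, so some outcome covers $K_{n,n}$. Assign each edge to one copy containing it, and apply the theorem to each set $F\cap E(G_i)$.
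\end{proof}

\subsection{Regular multitaskers of every degree and depth}

In a sparser network it is enough to split the tasks into classes of size about $n/d$, because local sparsity handles each class. This permits a smaller scale, and hence fewer colors.

\begin{proof}[Proof of Theorem~\ref{thm:regular}, part 2]
Let $\Gamma=\Gamma(n,d)$, so that $n/d\le s\le2n/d$. Take $\delta$ from Lemma~\ref{lem:host}, and suppose that $d$ is large and $d\le n-n^{1-\delta/2}$. Then $t=\lfloor nd^{-\delta}\rfloor$ is at most $n/8$. Also $d\le n-2t$: this is clear if $d\le n/2$, and otherwise $2t\le4n^{1-\delta}\le n^{1-\delta/2}$. Let $G_0\subseteq\Gamma$ be the $d$-regular graph given by Lemma~\ref{lem:thin}. Identify every layer with $[n]$, and form $G$ by placing a copy of $G_0$ between $V_i$ and $V_{i+1}$ for each $i<r$.

Let $P$ be a task set of size $k$. Put $x=\max\{1,kd/n\}^{1/r}\le\sqrt d$, and let $m$ be the largest power of two not exceeding $2d^\eps x$. Then $m$ is a scale. Since $m\ge x$, we have $k/m^r\le s$.

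\emph{Step 1: splitting the tasks into small classes.} Let $W_i=(2L)^i(k/m^i+s)$. We find maps $h_1,\dots,h_r\in\HH_m$ and sets $P=P_0\supseteq P_1\supseteq\dots\supseteq P_r$ such that $|P_i|\ge|P_{i-1}|/2$ and at most $W_i$ tasks of $P_i$ share any value of $(h_1(v_1),\dots,h_i(v_i))$.

Given $P_{i-1}$, divide it into classes according to $(h_1(v_1),\dots,h_{i-1}(v_{i-1}))$, and place each task at its vertex $v_i$. The tasks are disjoint, so Lemma~\ref{lem:hash} applies to each class with $W=W_{i-1}$ and $\lambda=1$. Choose $h_i$ so that at most a tenth of the tasks of $P_{i-1}$ are crowded within their class, and let $P_i$ consist of the others. The required bound holds because $L(W_{i-1}/m+s)\le W_i$.

Call $(h_1(v_1),\dots,h_r(v_r))$ the \emph{signature} of a task. At most $W_r\le2(2L)^rs$ tasks of $P_r$ have any given signature.

\emph{Step 2: tasks with the same signature.} For each signature that has more than $s$ tasks, keep only $s$ of them. This retains at least a $1/(2(2L)^r)$ fraction of $P_r$. Suppose that a signature now has $y$ tasks, so $y\le2n/d$. By Lemma~\ref{lem:thin}, their vertices span at most $(r-1)\lceil3\log d\rceil y$ edges. By Tur\'an's theorem, these tasks have an induced subset of size $\Omega_r(y/\log d)$. Let $P'$ be the union of these subsets over all signatures. Then $|P'|=\Omega_r(k/\log d)$.

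\emph{Step 3: tasks with different signatures.} Give each task the sequence of colors of the $r-1$ edges $(h_i(v_i),h_{i+1}(v_{i+1}))$ of $R_m$. Let $P''\subseteq P'$ consist of the tasks with the most frequent sequence. Every color class is a matching, so the color sequence and any one coordinate determine the whole signature. Thus two different signatures in $P''$ differ in every coordinate. Lemma~\ref{lem:host}, applied to each pair of consecutive layers, shows that no edge joins the corresponding tasks. Together with Step 2, this shows that $P''$ is induced.

There are at most $(m^{1+\eps})^{r-1}\le(2d^{2\eps}x)^{r-1}$ color sequences. Hence, for large $d$,
\[
\frac{|P''|}k\ge d^{-2r\eps}x^{-(r-1)}=d^{-2r\eps}\min\Bigl\{1,\frac n{kd}\Bigr\}^{1-1/r}.
\]
Rescaling $\eps$ and $\delta$ completes the proof.
\end{proof}

\subsection{The irregular case}

The lower bound in Theorem~\ref{thm:irregular} reduces to the case of polylogarithmic degree.

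\begin{proposition}\label{prop:polylog}
Fix $\eps>0$ and $\kappa\ge2$. If $n$ is sufficiently large and $\log^2n\le d\le\log^\kappa n$, then $\alpha^*(n,d)\ge d^{-\eps}\sqrt{(\log n)/d}$.
\end{proposition}

The construction has two ingredients. First, one side is divided into levels of decreasing size, as in the graphs of Pyber, R\"odl and Szemer\'edi~\cite{PRS} and their variants in~\cite{A16,CJMM}. As a result, half of any matching spans a graph of average degree only about $d/\log n$. Second, the vertices carry binary vectors, and sampling coordinates removes the remaining conflicts at a cost of about the square root of that degree. Nearly disjoint sets of coordinates were earlier used to build induced matchings by Fischer et al.~\cite{F02}.

\begin{proof}
Choose a constant $0<p<1/4$ so small that
\[
\theta:=\frac{\log(4/p)}{\log(1/(4p^2))}\le\frac12+\frac\eps2 .
\]
Implicit constants below may depend on $p$. Put
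\[
I=\Bigl\lfloor\frac{p^3\log n}{100}\Bigr\rfloor,\qquad U=2^I,\qquad D=\lfloor\log n\rfloor-I,\qquad\rho=\frac{4d}I,\qquad\Lambda=6\rho(\log I+3).
\]
Note that $U=n^{\Omega(1)}$, $U^3\le e^{p^3D/10}$ and $\rho\ge4\log n$.

There is a set $\Sigma\subseteq\mathbb F_2^D$ of $U^3$ vectors such that each has at least $pD/2$ ones, and any three distinct ones have at most $2p^3D$ ones in common. Indeed, choose $U^3$ vectors with independent entries, each equal to $1$ with probability $p$. The probability that one vector is too light, two are equal, or three overlap too much is at most $U^3e^{-pD/8}+U^6e^{-pD}+U^9e^{-p^3D/3}=o(1)$.

Every vertex has a \emph{type} in $\mathbb F_2^D$. The side $A$ has $U$ vertices of each type. The side $B$ is the union of levels $B_1,\dots,B_I$, where $B_i$ has $U/2^i$ vertices of each type. Thus $|B|<|A|$ and $n/2<|A|\le n$. If the types of $a\in A$ and $b\in B_i$ sum to some $\sigma\in\Sigma$, join them with probability $\rho2^i/U^4$, independently of all other pairs, and call $\sigma$ the \emph{label} of the edge. Denote this random graph by $G_0$.

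Obtain $G$ from $G_0$ by deleting every edge that has the same label as another edge which meets it or is joined to it in $G_0$. Then every path with three edges in $G$ has three distinct labels. Add isolated vertices so that each side has $n$ vertices.

\medskip\noindent{\bf Claim 1:} With high probability, $G$ has average degree at least $d$.

\smallskip
In $G_0$, a vertex of $A$ has expected degree $\rho I$, and a vertex of $B_i$ has expected degree $\rho2^i$. Both are at most $\rho U$, and each label accounts for a $U^{-3}$ fraction of them. So, given that an edge is present, it is deleted with probability at most
\[
\frac{2\rho U+2(\rho U)^2}{U^3}=o(1).
\]
The expected number of edges of $G_0$ is $|A|\rho I>2dn$. By Chebyshev's and Markov's inequalities, with high probability $G$ has at least half as many. This proves the claim.

\medskip\noindent{\bf Claim 2:} With high probability, for all $k\ge1$, every matching of size $k$ in $G_0$ has a subset of at least $k/2$ edges whose vertices span at most $\Lambda k$ edges.

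\smallskip
Fix $A'\subseteq A$ of size $k$. For $b\in B$, let $z(b)$ be the expected number of neighbors of $b$ in $A'$. For a type $y$, let $x_y$ be the number of vertices of $A'$ whose type lies in $y+\Sigma$. Then $\sum_yx_y=U^3k$. A vertex $b\in B_i$ of type $y$ has $z(b)=x_y\rho2^i/U^4$. So the sum of $z$ over the vertices of type $y$ in any one level is $x_y\rho/U^3$. In particular, $\sum_bz(b)=\rho Ik$.

Call $b$ \emph{heavy} for $A'$ if $z(b)>2\rho I$. Fewer than $k/2$ vertices are heavy, and being heavy does not depend on the random edges. Let $B'$ be a set of at most $k$ vertices that are not heavy. The vertices of $B'$ with $z(b)\le\rho$ contribute at most $\rho k$ to $\E\,e(A',B')$. For a fixed type, $z$ doubles from one level to the next, so it lies in $(\rho,2\rho I]$ on at most $\log I+2$ levels. Hence
\[
\E\,e(A',B')\le\rho k+(\log I+2)\sum_y\frac{x_y\rho}{U^3}=\frac{\Lambda k}6 .
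\]
By the Chernoff bound, $e(A',B')\ge\Lambda k$ has probability at most $2^{-\Lambda k}\le n^{-72k}$. There are at most $(n+1)^{2k}$ choices of $(A',B')$, so with high probability this happens for no $k$ and no choice. Given a matching, let $A'$ be its set of vertices in $A$, and discard the edges whose other endpoint is heavy for $A'$. This proves the claim.

\medskip
Fix an outcome satisfying both claims. Let $M$ be a matching of size $k$ in $G$, and let $M'\subseteq M$ be given by Claim 2. Let $t$ be the least integer with $(4p^2)^t\le1/(4\Lambda)$, so that $(4p^2)^t\ge p^2/\Lambda$. Choose $t$ independent uniform pairs $(j,\beta)\in[D]\times\{0,1\}$. Select an edge $ab\in M'$ if, for each chosen pair, coordinate $j$ equals $\beta$ in the type of $a$ and $1-\beta$ in the type of $b$.

Every label has at least $pD/2$ ones, so each edge of $M'$ is selected with probability at least $(p/4)^t$. Suppose that $ab,a'b'\in M'$ are joined by an edge $ab'$. If both are selected, then the three distinct labels of $ab$, $ab'$ and $a'b'$ all equal $1$ at each chosen coordinate $j$. Moreover, each $\beta$ must agree with the type of $a$. This has probability at most $(2p^3\cdot\frac12)^t=p^{3t}$.

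There are at most $\Lambda k$ joined pairs in $M'$. Remove one edge from every joined pair of selected edges. What remains is an induced matching of expected size at least
\[
\frac k2\Bigl(\frac p4\Bigr)^t-\Lambda kp^{3t}
=k\Bigl(\frac p4\Bigr)^t\Bigl(\frac12-\Lambda(4p^2)^t\Bigr)
\ge\frac k4(4p^2)^{\theta t}\ge\frac k4\Bigl(\frac{p^2}\Lambda\Bigr)^{\theta}.
\]
Finally, $\Lambda=O(d\log\log n/\log n)$, and in particular $\Lambda\le d$. So $\alpha(G)=\Omega(d^{-\eps/2}\Lambda^{-1/2})$. Since $d\ge\log^2n$, this is at least $d^{-\eps}\sqrt{(\log n)/d}$ for large $n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:irregular}]
Assume that $\eps<1/2$ and that $d$ is large. There are three ranges.

If $d\ge(\log n)^{1/\eps}$, apply Theorem~\ref{thm:regular} with $r=2$ and $\eps/2$. It gives a graph of capacity at least $d^{-1/2-\eps/2}\ge d^{-\eps}\sqrt{(\log n)/d}$.

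If $\log^2n\le d\le(\log n)^{1/\eps}$, apply Proposition~\ref{prop:polylog}.

If $d<\log^2n$, let $n'=\lfloor2^{\sqrt d}\rfloor\le n$. Then $\log^2n'\le2d\le\log^3n'$. Proposition~\ref{prop:polylog} gives a graph with $n'$ vertices on each side, average degree at least $2d$, and capacity at least
\[
(2d)^{-\eps/2}\sqrt{(\log n')/(2d)}\ge d^{-1/4-\eps}.
\]
Take $\lfloor n/n'\rfloor$ disjoint copies, and add isolated vertices to reach $n$ on each side. The average degree is at least $d$. The capacity does not decrease, since a matching can be treated separately in each copy.
\end{proof}

\section{Conclusions}

Up to subpolynomial factors, counting is the only obstruction to multitasking in regular networks. This holds at every fixed depth, and up to density $1-o(1)$. For irregular graphs with $d\ge(\log\log n)^{\omega(1)}$, the only obstruction is the same count applied to an unavoidable regular subgraph.

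Two gaps remain. First, Theorem~\ref{thm:irregular} does not determine the exponent when $d$ is a fixed power of $\log\log n$. Second, we have not determined the subpolynomial factors. For Theorem~\ref{thm:dense}, the case $F=E(G)$ ties that question to the quantitative Ruzsa--Szemer\'edi problem.

\appendix
\section{Appendix: Locally sparse regular subgraphs}\label{app}

Here we prove Lemma~\ref{lem:thin}. All graphs in this appendix are bipartite, with $n$ vertices on each side.

\begin{lemma}\label{lem:factor}
If every vertex misses at most $t$ vertices, where $t\le n/4$ is an integer, then there is a $d$-regular spanning subgraph for every $d\le n-2t$.
\end{lemma}

\begin{proof}
By the factor criterion~\cite[Theorem 2.4.2]{LP}, it suffices to show that $e(X,Y)\ge d(|X|+|Y|-n)$ for all $X,Y$ on opposite sides. Write $|X|=x$ and $|Y|=n-u$. By symmetry we may assume $x\le n-u$, and there is nothing to prove unless $x>u$. Since $e(X,Y)\ge x(n-u-t)$,
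\[
e(X,Y)-(n-2t)(x-u)\ge x(t-u)+u(n-2t).
\]
This is nonnegative if $u\le t$. If $u>t$, then substituting $x\le n-u$ shows that it is at least $nt+u^2-3tu\ge nt-9t^2/4\ge0$.
\end{proof}

\begin{lemma}\label{lem:spread}
Suppose that every vertex misses at most $n/4$ vertices. Then a uniformly random perfect matching contains any given set $S$ of edges with probability at most $(C_0/n)^{|S|}$, where $C_0=(2e)^8$.
\end{lemma}

\begin{proof}
A $d$-regular bipartite graph has at least $(d/e)^n$ perfect matchings~\cite{S}. So by Lemma~\ref{lem:factor}, our graph has at least $(n/(2e))^n$. At most $n^{n-|S|}$ of them contain $S$, which settles the case $|S|\ge n/8$.

For smaller $S$, condition on the presence of some edges of $S$, and consider a further edge $ab\in S$. A perfect matching containing all these edges has at least $7n/8$ other edges $a'b'$. For all but at most $n/2$ of them, we may replace $ab$ and $a'b'$ by $ab'$ and $a'b$. The new matching respects the conditioning, and it determines both the old matching and $a'b'$. Hence $ab$ has conditional probability at most $8/(3n)$. Multiplying over the edges of $S$ gives the bound.
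\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $K=\lceil3\log d\rceil$. If $d>n/8$, then $2n/d<16\le K$, so any subgraph given by Lemma~\ref{lem:factor} will do.

Otherwise, remove $d$ perfect matchings from $\Gamma$ in turn, each chosen uniformly in the remaining graph, and take their union. Lemma~\ref{lem:spread} applies at every step. Summing over the ways to assign the edges of a set $S$ to the $d$ steps, we see that the union contains $S$ with probability at most $(C_0d/n)^{|S|}$.

Let $1\le x\le2n/d$, and put $u=xd/n\le2$. For large $d$ we have $K\ge4eC_0$ and $2^K\ge e^2d^2$. So the probability that some $X,Y$ of size $x$ span at least $Kx$ edges is at most
\[
\binom nx^2\binom{x^2}{Kx}\Bigl(\frac{C_0d}n\Bigr)^{Kx}
\le\Bigl[\Bigl(\frac{ed}u\Bigr)^2\Bigl(\frac u4\Bigr)^K\Bigr]^x
\le\Bigl(\frac{e^2d^2}{4\cdot2^K}\Bigr)^x\le4^{-x}.
\]
These probabilities sum to less than $1$, so some outcome has the required property.
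\end{proof}

\end{document}
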